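\documentclass{article}
\usepackage[left=3.18cm,right=3.18cm,top=2.54cm,bottom=2.54cm]{geometry}
\usepackage{indentfirst}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{tikz-cd}

\newcommand\QQ{\mathbf{Q}}
\newcommand\RR{\mathbf{R}}
\newcommand\ZZ{\mathbf{Z}}
\newcommand\Lie{\mathcal{L}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}
\title{\textbf{Characterization of smooth manifolds by differential K-theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
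\maketitle

\begin{abstract}
Using the projective geometry of decomposable $2$-forms, we prove that a compact connected manifold of dimension at least four is determined up to diffeomorphism by its differential K-theory, regarded as an abstract ring with no topology, grading or structure maps. The bound is sharp, since all homology $3$-spheres have isomorphic rings. The theorem comes from a description of arbitrary ring homomorphisms. We further show that below the top two degrees every ring isomorphism acts on curvature forms through a diffeomorphism and an explicit differential operator. Reconstruction also holds, from dimension two on, for the graded rings of Cheeger--Simons characters, differential KO-theory and differential complex cobordism.
\end{abstract}

\section{Introduction}
Our aim is to prove that differential K-theory is a complete invariant of smooth manifolds of dimension at least four. Simons and Sullivan \cite{SS10} built the ring $\hat K(M)$ from vector bundles with connection modulo Chern--Simons equivalence, and placed it at the center of the following \textbf{character diagram}, whose diagonals are short exact sequences.
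\[
\begin{tikzcd}[column sep=small]
& K^{-1}_{\RR/\ZZ}\ar[rr]\ar[dr,hook,"j"] && K\ar[dr] &\\
H^{od}(\RR)\ar[ur]\ar[dr] && \hat K\ar[ur,two heads,"\delta"]\ar[dr,two heads,"ch"] && H^{ev}(\RR)\\
& \Omega^{od}/\Omega_U\ar[rr,"d"']\ar[ur,hook,"i"] && \Omega_{BU}\ar[ur] &
\end{tikzcd}
\]
The groups $\Omega_{BU}$ and $\Omega_U$ consist of the closed even and odd forms that represent Chern characters of classes in $K$ and $K^{-1}$. Hu \cite{Hu22} proved that the diagram determines the functor $\hat K$. He also began the study of the opposite problem, namely what can be recovered from the central term alone: once $\hat K(M)$ is given its natural topology, the whole diagram can be rebuilt from it.

Our main result is that the multiplication of $\hat K(M)$, with no topology at all, recovers $M$ itself. We write $c_1(x)$ for the component of degree two of the curvature form $ch(x)$.

\begin{theorem}[Reconstruction]\label{main}
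Let $M$ and $N$ be manifolds with $\dim M\ge4$. Then $M$ and $N$ are diffeomorphic if and only if $\hat K(M)$ and $\hat K(N)$ are isomorphic as rings. More precisely, for every ring isomorphism $\Phi:\hat K(N)\to\hat K(M)$ there is a unique pair consisting of a diffeomorphism $f:M\to N$ and a real number $\lambda\ne0$ such that
\[
c_1(\Phi(x))=\lambda\, f^*c_1(x)\qquad\text{for all }x\in\hat K(N).
\]
\end{theorem}

Here a \textbf{manifold} is a compact connected smooth manifold, possibly with boundary or corners, and $\hat K$ is \textit{even} differential K-theory. Ring homomorphisms preserve $1$. They are not assumed to be continuous, real linear, natural, or compatible with any map in the character diagram.

Thus $\hat K$ distinguishes any two non-diffeomorphic homotopy spheres of dimension at least four, and any two non-diffeomorphic smoothings of a compact $4$-manifold. The product is essential. The subgroup $\Omega^{od}/\Omega_U$ is divisible, so for $\dim M\ge2$ the abstract group $\hat K(M)$ is $K(M)\oplus(\QQ/\ZZ)^b\oplus\RR$ with $b=\dim H^{od}(M;\RR)$, which is a homotopy invariant. The bound on the dimension is essential too: $\hat K$ does not distinguish the Poincar\'e sphere from $S^3$ (Proposition \ref{dimthree}).

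Earlier characterization theorems in this subject, due to Simons and Sullivan \cite{SS08}, Bunke and Schick \cite{BS10}, Mata \cite{Ma20} and Hu \cite{Hu22}, compare two theories by maps that respect the differential forms. We know of no previous result that recovers a manifold from its differential cohomology. It is classical that $M$ is determined by its algebra of functions (see \cite{Gr05,Mr05}) and by its Lie algebra of vector fields \cite{SP54}; in those theorems points appear as maximal ideals. That method is not available here, because $\hat K(M)$ is the sum of $\ZZ$ and a nilpotent ideal, and so has the same prime spectrum as $\ZZ$. The closest relative of Theorem \ref{main} is the reconstruction of function fields from Milnor K-theory by Bogomolov and Tschinkel \cite{BT09}, developed further in \cite{CP18,To22,OA26}. From that work we borrow the strategy of extracting a projective geometry from the vanishing of products.

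The proof takes place at one point $p\in M$ at a time. A ring homomorphism $\Phi$ assigns to functions $g,h$ on $N$ the value at $p$ of the $2$-form $c_1\Phi(i(g\,dh))$. These values satisfy Pl\"ucker relations. An argument in the spirit of Chow's theorem on Grassmannians \cite{Ch49} shows that, up to a sign and possibly a Hodge star, they have the form $u(g)\wedge u(h)$. The map $u$ is then forced to be a derivation at a point $f(p)\in N$. Closedness of curvature forms does the rest.

This argument does not need $\Phi$ to be invertible. We show that every ring homomorphism, on the open set where it does not kill products to leading order, is given on first Chern forms by a smooth map and a scalar, or by evaluation at a point (Theorem \ref{hom}). The method also reconstructs manifolds of dimension at least two from the graded rings of the other standard differential cohomology theories (Theorem \ref{general}).

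For isomorphisms we go beyond the leading order. If $n=\dim M$, then in all degrees up to $n-2$ the form $ch\,\Phi(x)$ is obtained from $f^*ch(x)$ by an explicit differential operator, so these components are automatically continuous (Theorem \ref{higher}). If $\Phi$ commutes with the second Adams operation and $H^1(M;\RR)=0$, then $\Phi$ is a homeomorphism and preserves the whole character diagram (Theorem \ref{adams}).

Some restriction is needed in these continuity statements, since $\hat K(M)$ can have discontinuous ring automorphisms (Example \ref{wild}). In particular $\Phi$ need not equal $f^*$, even when $\lambda=1$.

\subsection*{Organization}
Section \ref{sec2} contains the pointwise algebra. In Section \ref{sec3} we apply it to ring homomorphisms. In Section \ref{sec4} we prove the reconstruction theorem, its sharpness, and its version for other theories. Section \ref{sec5} treats curvature forms of higher degree, and Section \ref{sec6} deals with rigidity under Adams operations.

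\section{Brackets with values in an exterior algebra}\label{sec2}
In this section $W$ is a finite dimensional real vector space and $G$ is an abelian group. The \textbf{rank} of an additive map $G\to W$ is the dimension of the span of its image. Annihilators are taken with respect to the wedge product.

\subsection{Linear algebra}
\begin{lemma}\label{ann}
\begin{enumerate}[(i)]
\item A non-zero element of $\Lambda^rW$ is annihilated by at most $r$ linearly independent vectors.
\item Let $H\subseteq W$ have dimension $3$. The annihilator of $\Lambda^2H$ in $W$ is zero, and its annihilator in $\Lambda^2W$ is $\Lambda^2H$.
\item Let $H\subseteq W$ have dimension at least $4$ and let $\omega\in\Lambda^2W$. If $\omega\wedge\Lambda^2H\subseteq\Lambda^4H$, then $\omega\in\Lambda^2H$. If $\omega\wedge\Lambda^2H=0$, then $\omega=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
An element annihilated by independent vectors is divisible by their product, which gives (i). For (ii) and (iii), choose a complement $C$ of $H$ and write $\Lambda W=\Lambda H\otimes\Lambda C$. Both statements then follow from the fact that no non-zero element of $\Lambda^rH$ annihilates $\Lambda^2H$ when $r\le\dim H-2$.
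\end{proof}

\begin{lemma}\label{proportional}
Let $u,v:G\to W$ be additive, with $u$ of rank at least $2$. If $v(g)\wedge u(g)=0$ for all $g$, then $v=su$ for some $s\in\RR$.
\end{lemma}
\begin{proof}
Polarization gives $v(g)\wedge u(h)+v(h)\wedge u(g)=0$. Choose $g_1,g_2$ with $u(g_1),u(g_2)$ independent. Then $v(g_j)=s_ju(g_j)$, and the polarized identity gives $s_1=s_2=:s$. After replacing $v$ by $v-su$, that identity says that each $v(g)$ is annihilated by both $u(g_1)$ and $u(g_2)$. Hence $v(g)=0$.
\end{proof}

\subsection{Pl\"ucker brackets}
\begin{definition}
A \textbf{Pl\"ucker bracket} is a biadditive map $\{\ ,\ \}:G\times G\to\Lambda^2W$ such that
\[
\{g,g\}=0\quad\text{and}\quad\{g,h\}\wedge\{h,k\}=0\qquad\text{for all }g,h,k\in G.
\]
It is \textbf{non-degenerate} if $Q(g,h,k,l)=\{g,h\}\wedge\{k,l\}$ is not identically zero.
\end{definition}

The map $Q$ vanishes when two adjacent arguments agree, so it is alternating in all four arguments. Below, $*$ denotes the Hodge star on $\Lambda^2F$ for some Euclidean metric and orientation on a $4$-dimensional space $F$. It is an involution and satisfies $*\omega\wedge*\eta=\omega\wedge\eta$.

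\begin{proposition}\label{plucker}
For every non-degenerate Pl\"ucker bracket there is an additive map $u:G\to W$, whose image spans a subspace $F$ of dimension at least $4$, such that
\[
\{g,h\}=J\big(u(g)\wedge u(h)\big).
\]
Here either $J=\pm1$, or else $\dim F=4$ and $J=\pm*$.
\end{proposition}
\begin{proof}
(1) Choose $g_1,\dots,g_4$ with $Q(g_1,g_2,g_3,g_4)\ne0$ and put $w_{ij}=\{g_i,g_j\}$. Each $w_{ij}$ has square zero, so it is decomposable. For $i\neq j$ it divides the non-zero decomposable element $w_{12}\wedge w_{34}$, because $Q$ is alternating. Hence all $w_{ij}$ lie in $\Lambda^2F_0$, where $F_0$ is the $4$-dimensional subspace defined by that element.

Choose a basis of $F_0$ with $e_1\wedge e_2\wedge e_3\wedge e_4=w_{12}\wedge w_{34}$. The linear map $e_i\wedge e_j\mapsto w_{ij}$ preserves the wedge pairing on $\Lambda^2F_0$, so it lies in $O(3,3)$. The homomorphism $\Lambda^2:SL(F_0)\to O(3,3)$ has finite kernel and both groups have dimension $15$, so its image is the identity component. The four components of $O(3,3)$ are represented by $\pm1$ and $\pm*$, as one sees from the determinants of these maps on self-dual and on anti-self-dual elements. After a change of basis we therefore have
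\[
w_{ij}=J(e_i\wedge e_j),\qquad J\in\{\pm1,\pm*\}.
\]

(2) Suppose $J=\pm*$. For fixed $i$ the elements $w_{ij}$ span $\Lambda^2H$, where $H=e_i^\perp\subset F_0$. They annihilate $\{g_i,g\}$, so $\{g_i,g\}\in\Lambda^2F_0$ by Lemma \ref{ann}(ii). We also have
\begin{equation}\label{shuffle}
\{g,h\}\wedge w_{ij}=-\{g_i,g\}\wedge\{g_j,h\}.
\end{equation}
By Lemma \ref{ann}(iii), all brackets lie in $\Lambda^2F_0$. In this case we replace $W$ by $F_0$.

In every case we may now compose the bracket with $J$. It remains to find $u$ with $\{g,h\}=u(g)\wedge u(h)$ when $w_{ij}=e_i\wedge e_j$.

(3) Fix $g\in G$. The element $\{g_i,g\}\wedge e_i\in\Lambda^3W$ is annihilated by $e_1,\dots,e_4$, so it is zero. Hence $\{g_i,g\}=e_i\wedge u_i$ for some $u_i\in W$. For distinct $i,j,m$, the identity $Q(g_i,g,g_j,g_m)=-Q(g_j,g,g_i,g_m)$ reads
\[
e_i\wedge(u_i-u_j)\wedge e_j\wedge e_m=0.
\]
There are two choices of $m$, so $u_i-u_j$ lies in the span of $e_i$ and $e_j$. Extend $e_1,\dots,e_4$ to a basis of $W$. The $r$-th coordinate of $u_i$ is then the same for all $i\ne r$; let $u(g)$ be the vector with these coordinates. It satisfies
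\[
\{g_i,g\}=e_i\wedge u(g)\qquad(i=1,\dots,4).
\]
These equations determine $u(g)$, so $u$ is additive and $u(g_j)=e_j$. By \eqref{shuffle}, the difference $\{g,h\}-u(g)\wedge u(h)$ annihilates $\Lambda^2F_0$. It is zero by Lemma \ref{ann}(iii).
\end{proof}

\subsection{Recovering a point}
\begin{proposition}\label{point}
Let $N$ be a manifold and let $u:C^\infty(N)\to W$ be an additive map of rank at least $2$. Suppose that $u(g)\wedge u(h)=0$ whenever $g\,dh$ is exact. Then there are a point $q\in N$ and a linear map $L:T_q^*N\to W$ such that $u(g)=L(d_qg)$ for all $g$.
\end{proposition}
\begin{proof}
Let $c\in\RR$. Since $c\,dh$ is exact for all $h$, we have $u(c)=0$. Since $cg\,dg$ is exact, Lemma \ref{proportional} gives a number $\sigma(c)$ with $u(cg)=\sigma(c)u(g)$ for all $g$. The map $\sigma$ is a ring endomorphism of $\RR$, hence the identity. So $u$ is real linear.

Choose $g_1,g_2$ such that $u(g_1),u(g_2)$ are the first two vectors of a basis of $W$, and let $u^1,u^2,\dots$ be the coordinates of $u$. Since $g^2dg$ is exact,
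\begin{equation}\label{minor}
u^r(g^2)\,u^1(g)=u^1(g^2)\,u^r(g).
\end{equation}
Suppose $u^1(g)=0$. Applying \eqref{minor} with $r=2$ to $g+tg_2$ shows that the polynomial $t\mapsto u^1((g+tg_2)^2)$ is zero. Thus the quadratic form $u^1(g^2)$ vanishes on $\ker u^1$. Writing an arbitrary $g$ as $u^1(g)g_1$ plus an element of $\ker u^1$, we obtain a linear functional $\chi$ with $u^1(g^2)=2\chi(g)u^1(g)$. By \eqref{minor} we have $u(g^2)=2\chi(g)u(g)$ whenever $u^1(g)\ne0$, and hence for all $g$ by considering $g+tg_1$. Polarization gives
\begin{equation}\label{leibniz}
u(gh)=\chi(g)u(h)+\chi(h)u(g).
\end{equation}

Taking $h=1$ gives $\chi(1)=1$. Put $e(g,h)=\chi(gh)-\chi(g)\chi(h)$. Expanding $u((gh)k)=u((gk)h)$ by \eqref{leibniz} yields
\[
e(g,h)\,u(k)=e(g,k)\,u(h).
\]
The choice $h=g_1$, $k=g_2$ gives $e(g,g_1)=0$, and then the choice $k=g_1$ gives $e=0$. So $\chi$ is an algebra homomorphism $C^\infty(N)\to\RR$, and is therefore evaluation at a point $q$. Now \eqref{leibniz} says that the coordinates of $u$ are tangent vectors at $q$.
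\end{proof}

\section{Homomorphisms of differential K-rings}\label{sec3}
\subsection{The ring structure}
We regard $i$ as a map defined on $\Omega^{od}(M)$; it kills exact forms. Besides the character diagram, we use the following standard facts \cite{SS10,BS09}. Tensor product makes $\hat K(M)$ a commutative ring, $\delta$ and $ch$ are ring homomorphisms, and
\begin{equation}\label{product}
x\cdot i(\alpha)=i\big(ch(x)\wedge\alpha\big).
\end{equation}
In particular $i(\alpha)\,i(\beta)=i(\alpha\wedge d\beta)$. We write $D(M)=\im i=\ker\delta$. The virtual rank $\rk(x)$ is the component of degree zero of $ch(x)$.

\begin{lemma}\label{ring}
\begin{enumerate}[(i)]
\item $D(M)$ is the largest divisible subgroup of $\hat K(M)$.
\item A class is nilpotent if and only if its virtual rank is zero.
\item Every form of degree $2r-1$ is a finite sum of forms $\alpha_1\wedge d\alpha_2\wedge\dots\wedge d\alpha_r$ with $\alpha_j\in\Omega^1(M)$. Its image under $i$ is the sum of the corresponding products $i(\alpha_1)\cdots i(\alpha_r)$.
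\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}[(i)]
\item $D(M)$ is a quotient of a real vector space, and $K(M)$ is finitely generated.
\item If $\rk(x)=0$, then $\delta(x)$ is nilpotent, so a power of $x$ lies in $D(M)$. Elements of $D(M)$ are nilpotent by \eqref{product}. The converse is clear.
\item There are finitely many functions whose differentials span every cotangent space. Hence every $s$-form is a finite sum of forms $g_0\,dg_1\wedge\dots\wedge dg_s$. Now group the functions in pairs.\qedhere
\end{enumerate}
\end{proof}

Consequently every ring homomorphism $\Phi:\hat K(N)\to\hat K(M)$ preserves virtual rank and maps $D(N)$ into $D(M)$. Moreover, for $\gamma\in\Omega^{2r-1}(N)$ the form $ch\,\Phi(i(\gamma))$ has no component of degree less than $2r$.

\subsection{The underlying smooth map}
\begin{definition}
The \textbf{regular set} of $\Phi$ is the open set $U$ of points of $M$ at which $c_1\Phi(x)\wedge c_1\Phi(y)$ is non-zero for some $x,y\in D(N)$.
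\end{definition}

\begin{theorem}\label{hom}
Let $\Phi:\hat K(N)\to\hat K(M)$ be a ring homomorphism with regular set $U$. There is a smooth map $f:U\to N$ such that on each connected component $C$ of $U$ one of the following holds.
\begin{enumerate}[(1)]
\item The map $f$ has rank at least $4$ everywhere on $C$, and there is a real number $\lambda\ne0$ with $c_1\Phi(x)=\lambda f^*c_1(x)$ on $C$ for all $x\in\hat K(N)$.
\item The set $f(C)$ is a single point $q$, and $c_1\Phi(x)|_C$ is a linear function of the value of $c_1(x)$ at $q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Define an additive map $T:\Omega^1(N)\to\Omega^2_{cl}(M)$ by $T\alpha=c_1\Phi(i(\alpha))$. It kills exact forms. The form $T\alpha\wedge T\beta$ is the component of degree four of $ch\,\Phi(i(\alpha\wedge d\beta))$, so it vanishes when $\alpha\wedge d\beta=0$. This applies to $\alpha=g\,dh$ and $\beta=h\,dk$. Hence for each $p\in M$,
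\[
\{g,h\}=T(g\,dh)_p\in\Lambda^2T_p^*M
\]
is a Pl\"ucker bracket on $C^\infty(N)$. By Lemma \ref{ring}(iii) and its proof, the bracket is non-degenerate exactly when $p\in U$.

\textit{Step 1: the map $f$.} Fix $p\in U$ and choose $u,F,J$ as in Proposition \ref{plucker}. If $g\,dh$ is exact then $\{g,h\}=0$, so $u(g)\wedge u(h)=0$. Proposition \ref{point} gives a point $q=:f(p)$ and a linear map $L:T_q^*N\to T_p^*M$ with image $F$. Put $A_p=J\circ\Lambda^2L$, a map with image $\Lambda^2F$. Then
\begin{equation}\label{pointwise}
(T\alpha)_p=A_p\big((d\alpha)_q\big)\qquad\text{for all }\alpha\in\Omega^1(N).
\end{equation}

We extend this formula to all classes. Since $A_p\omega\wedge A_p\eta=\Lambda^4L(\omega\wedge\eta)$, Lemma \ref{ring}(iii) shows that for a $3$-form $\gamma$ the component of degree four of $ch\,\Phi(i(\gamma))$ at $p$ is $\Lambda^4L((d\gamma)_q)$. Let $x$ have virtual rank zero and let $\alpha$ be a $1$-form. Apply $ch\circ\Phi$ to \eqref{product} and compare components of degree four:
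\[
c_1\Phi(x)_p\wedge A_p\big((d\alpha)_q\big)=\Lambda^4L\big((c_1(x)\wedge d\alpha)_q\big)=A_p\big(c_1(x)_q\big)\wedge A_p\big((d\alpha)_q\big).
\]
By Lemma \ref{ann}(iii),
\begin{equation}\label{allclasses}
c_1\Phi(x)_p=A_p\big(c_1(x)_{f(p)}\big).
\end{equation}
Both sides vanish for $x=1$, so this holds for every $x$.

\textit{Step 2: smoothness.} By \eqref{pointwise},
\begin{equation}\label{square}
T(g^2dh)=2\,(g\circ f)\,T(g\,dh)\qquad\text{on }U.
\end{equation}
Fix $p\in U$. If $L(d_qg)\ne0$, then $T(g\,dh)_p\ne0$ for some $h$, and \eqref{square} shows that $g\circ f$ is smooth near $p$. Every function on $N$ is a sum of two such functions $g$. Hence $f$ is smooth.

\textit{Step 3: closedness.} The values of $T$ are closed forms. Applying $d$ to \eqref{square} therefore gives, at each $p\in U$,
\begin{equation}\label{symbol}
f^*\xi\wedge J(L\xi\wedge L\eta)=0\qquad\text{for all }\xi,\eta\in T_q^*N.
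\end{equation}

Suppose $J=\pm*$. If $L\xi\ne0$, then \eqref{symbol} says that $f^*\xi$ annihilates $\Lambda^2H$, where $H=(L\xi)^\perp\subset F$. So $f^*\xi=0$ by Lemma \ref{ann}(ii). Such $\xi$ span $T^*_qN$, and hence $df_p=0$.

Suppose $J=\pm1$. Then $f^*\xi\wedge L\xi$ is annihilated by $F$, so it is zero by Lemma \ref{ann}(i). Lemma \ref{proportional} gives $f^*=sL$ at $p$ for some $s\in\RR$.

In both cases $\Lambda^2f^*=\mu(p)A_p$ at $p$ for a real number $\mu(p)$. If $\mu(p)=0$ then $df_p=0$, and otherwise $df_p$ has rank $\dim F\ge4$. We now have
\[
f^*d\alpha=\mu\,T\alpha\qquad\text{on }U.
\]
At each point of $U$ some $T\alpha$ is non-zero, so $\mu$ is smooth. Applying $d$ gives $d\mu\wedge T\alpha=0$ for all $\alpha$, and so $d\mu=0$ by Lemma \ref{ann}(ii). Thus $\mu$ is constant on $C$. If it is non-zero, \eqref{allclasses} gives (1) with $\lambda=1/\mu$. If it is zero, then $f$ is constant on $C$ and \eqref{allclasses} gives (2).
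\end{proof}

For $\lambda\in\RR^\times$, let $\psi^\lambda$ multiply forms of degree $2r-1$ or $2r$ by $\lambda^r$. It is a ring automorphism of $\Omega^{ev}_{cl}(M)$.

\begin{example}
Both alternatives occur, and $\lambda$ can be any non-zero number. If $M$ is a closed ball, then $ch$ identifies $\hat K(M)$ with the ring of closed even forms whose constant term is an integer. For a smooth map $f:M\to N$ of rank at least $4$, the homomorphism $x\mapsto\psi^\lambda f^*ch(x)$ is of type (1). If $\dim N\ge4$ and $M$ is a ball in $T_qN$, the homomorphism sending $x$ to the constant form $ch(x)_q$ is of type (2).
\end{example}

\section{Reconstruction of the manifold}\label{sec4}
\subsection{The proof of Theorem \ref{main}}
\begin{proposition}\label{immersion}
Let $\dim M\ge4$ and let $\Phi:\hat K(N)\to\hat K(M)$ be a surjective ring homomorphism. Then $c_1\circ\Phi=\lambda f^*\circ c_1$ for an immersion $f:M\to N$ and some $\lambda\ne0$.
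\end{proposition}
\begin{proof}
The group $\hat K(M)/\Phi D(N)$ is a quotient of $K(N)$, so it is finitely generated. Its divisible subgroup $D(M)/\Phi D(N)$ must then be zero. Hence $c_1\Phi$ maps $D(N)$ onto $d\Omega^1(M)$.

Every element of $\Lambda^2T_p^*M$ is the value of an exact form, so the regular set is all of $M$. Since $d\Omega^1(M)$ is infinite dimensional, alternative (2) of Theorem \ref{hom} is impossible. So (1) holds on $M$. Finally $\Lambda^2f^*$ is onto at each point, and therefore $f$ is an immersion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A diffeomorphism induces a ring isomorphism. Conversely, let $\Phi$ be a ring isomorphism. Proposition \ref{immersion} gives a pair $(f,\lambda)$ and shows that $\dim N\ge4$. So it also applies to $\Phi^{-1}$ and gives a pair $(f',\lambda')$. Then
\[
\omega=\lambda\lambda'\,(f'\circ f)^*\omega\qquad\text{for all }\omega\in d\Omega^1(M).
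\]
If $f'(f(p))\ne p$, an exact form that is non-zero at $p$ and zero at $f'(f(p))$ contradicts this. Hence $f'\circ f$ is the identity and $\lambda\lambda'=1$. In the same way $f\circ f'$ is the identity, so $f$ is a diffeomorphism. The argument applies to any pair $(f,\lambda)$ satisfying the formula of the theorem, and shows that it is inverse to $(f',\lambda')$. This proves uniqueness.
\end{proof}

By uniqueness, $(f,\lambda)$ is compatible with composition. In particular $\Diff(M)$ is a retract of the automorphism group of the ring $\hat K(M)$.

\begin{remark}
Compactness was used for three facts only: the manifolds have the homotopy type of finite complexes, finitely many differentials span the cotangent bundle, and every algebra homomorphism $C^\infty(N)\to\RR$ is an evaluation. The last two also hold for second countable open manifolds, by Whitney's embedding theorem and \cite[Problem 1-C]{MS74}. So Theorems \ref{main} and \ref{hom} hold for connected open manifolds that are homotopy equivalent to finite complexes. For example, $\hat K$ distinguishes all the exotic $\RR^4$'s.
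\end{remark}

\subsection{Dimension three}
\begin{proposition}\label{dimthree}
All integral homology $3$-spheres have isomorphic differential K-rings.
\end{proposition}
\begin{proof}
Let $M$ be an oriented homology $3$-sphere. Then $K(M)=\ZZ$, and $\Omega_U$ is the sum of the exact $1$-forms and the $3$-forms with integral in $\ZZ$. Thus
\[
\hat K(M)=\ZZ\oplus\big(\Omega^1/d\Omega^0\big)\oplus\RR/\ZZ .
\]
By \eqref{product}, the only non-zero product among the last two summands is the reduction modulo $\ZZ$ of the pairing $\int_M\alpha\wedge d\beta$ on $\Omega^1/d\Omega^0$. It suffices to show that the isomorphism class of this pairing does not depend on $M$.

Choose a metric and identify $\Omega^1/d\Omega^0$ with the space of coclosed $1$-forms. On this space $*d$ is symmetric and injective, its square is the Laplacian, and it has an orthonormal basis of eigenforms. By the Weyl law for the curl operator \cite{Ba19}, the $j$-th positive eigenvalue and the absolute value of the $j$-th negative eigenvalue are each asymptotic to a positive multiple of $j^{1/3}$. So smooth coclosed forms correspond exactly to pairs $(a^+,a^-)$ of rapidly decreasing real sequences. Multiply each coefficient by the square root of the absolute value of its eigenvalue. This is an automorphism of the space of such pairs, and it turns the pairing into $\sum_j(a_j^+b_j^+-a_j^-b_j^-)$.
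\end{proof}

\subsection{Other differential cohomology theories}
Let $E$ be a multiplicative cohomology theory and put $V=E^*(pt)\otimes\RR$. A multiplicative differential extension in the sense of \cite{BS10} provides a graded ring $\hat E^*(M)$, a ring homomorphism $R:\hat E^*(M)\to\Omega^*_{cl}(M;V)$, and an exact sequence
\[
\Omega^{*-1}(M;V)/\im d\xrightarrow{\ a\ }\hat E^*(M)\to E^*(M)\to0.
\]
They satisfy $R\circ a=d$ and $x\cdot a(\alpha)=\pm a(R(x)\wedge\alpha)$. Signs will play no role.

\begin{theorem}\label{general}
Suppose that every $E^k(pt)$ is finitely generated and that $V^0=\RR$. If $\dim M\ge2$ and $\hat E^*(N)\cong\hat E^*(M)$ as graded rings, then $M$ and $N$ are diffeomorphic.
\end{theorem}
This applies to the ring of Cheeger--Simons differential characters \cite{CS85}, and to the graded differential rings of $K$, $KO$ and $MU$.
\begin{proof}
Let $\Phi:\hat E^*(N)\to\hat E^*(M)$ be an isomorphism. In each degree $\im a$ is the largest divisible subgroup, so $\Phi$ maps $\im a$ onto $\im a$. The curvature of a class in $\im a$ is exact, and so has no component of form degree zero. For $x\in\hat E^1$, let $R_1(x)\in\Omega^1\otimes V^0=\Omega^1$ be the component of $R(x)$ of form degree one. Define
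\[
u:C^\infty(N)\to d\Omega^0(M),\qquad u(g)=R_1\Phi(a(g)).
\]

The group $\im a\cap\hat E^1(N)$ is generated by the classes $a(g)$ together with the classes
\[
a(g_0\,dg_1\wedge\dots\wedge dg_r\otimes v)=\pm\,a(g_0\otimes v)\,a(g_1)\cdots a(g_r),\qquad r\ge1,\ v\in V^{-r}.
\]
The latter have at least two factors in $\im a$, so both $R_1$ and $R_1\Phi$ kill them. It follows that $u$ is onto.

If $g\,dh$ is exact, then $a(g)a(h)=0$, and so $u(g)\wedge u(h)=0$. For each $p\in M$, Proposition \ref{point} now gives a point $f(p)\in N$ and a linear surjection $L_p:T^*_{f(p)}N\to T^*_pM$ with
\[
R_1\Phi(x)_p=L_p\big(R_1(x)_{f(p)}\big)\qquad\text{for all }x\in\im a\cap\hat E^1(N).
\]
In particular $\dim N\ge2$. The identity $u(g^2)=2(g\circ f)u(g)$ shows that $f$ is smooth, as in Step 2 of Theorem \ref{hom}.

The same argument for $\Phi^{-1}$ gives a smooth map $f':N\to M$. The value at $p$ of any exact $1$-form on $M$ is then determined by its value at $f'(f(p))$. So $f'\circ f$ is the identity, and by symmetry so is $f\circ f'$.
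\end{proof}

\section{Curvature forms of higher degree}\label{sec5}
Let $n=\dim M\ge4$. Let $m\ge2$ be even and let $X\in\Omega^m(M;TM)$. Insertion of $X$ is a derivation $\iota_X$ of $\Omega^*(M)$ of odd degree $m-1$. The Lie derivative of Fr\"olicher and Nijenhuis \cite{FN56} is $\Lie_X=\iota_Xd+d\iota_X$. It is a derivation of degree $m$ that commutes with $d$ and sends a function $g$ to $dg\circ X$.

\begin{definition}
A \textbf{standard derivation} of degree $m$ is an operator of the form
\[
\partial\omega=\Lie_X\omega+\deg(\omega)\,\gamma\wedge\omega,\qquad X\in\Omega^m(M;TM),\quad\gamma\in\Omega^m_{cl}(M).
\]
\end{definition}
Such an operator is a nilpotent derivation that preserves closed forms. So $e^\partial$ is both a differential operator and a ring automorphism of $\Omega^{ev}_{cl}(M)$.

\begin{theorem}\label{higher}
Let $\Phi$, $f$ and $\lambda$ be as in Theorem \ref{main}. There are standard derivations $\partial_m$, one for each even degree $m$ with $2\le m\le n-4$, such that for all $x\in\hat K(N)$
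\[
ch\,\Phi(x)\equiv\psi^\lambda\,e^{\partial_2}e^{\partial_4}\cdots f^*ch(x)
\]
modulo forms of degree at least $n-1$.
\end{theorem}

\subsection{Technical preparations}
The first lemma is a form of exactness of the Koszul complex for maps that are merely additive.

\begin{lemma}\label{koszul}
Let $w:C^\infty(M)\to\Omega^r(M)$ be additive, let $b:C^\infty(M)\times C^\infty(M)\to\Omega^r(M)$ be biadditive, and suppose $r\le n-2$. All identities below are required for all functions.
\begin{enumerate}[(i)]
\item If $dg\wedge w(g)=0$, then $w(g)=dg\wedge\theta$ for a fixed form $\theta$.
\item If $dg\wedge w(h)=dh\wedge w(g)$, then $w=0$.
\item If $b$ is symmetric and $dg\wedge b(g,g)=0$, then $b(g,h)=dg\wedge v(h)+dh\wedge v(g)$ for an additive map $v:C^\infty(M)\to\Omega^{r-1}(M)$.
\item If $b$ is alternating and $dh\wedge dk\wedge b(g,h)+dg\wedge dh\wedge b(h,k)=0$, then $b(g,h)=dg\wedge v(h)-dh\wedge v(g)$ for an additive map $v:C^\infty(M)\to\Omega^{r-1}(M)$.
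\end{enumerate}
\end{lemma}
\begin{proof}
Choose finitely many functions $t_j$ whose differentials span $T^*M$, and vector fields $Y_j$ with $\xi=\sum_j\xi(Y_j)\,dt_j$ for every $1$-form $\xi$. Let $\iota_j$ be contraction with $Y_j$. Then
\[
\sum_j\iota_j(dt_j\wedge\omega)=(n-\deg\omega)\,\omega .
\]
The operator $(\Pi w)(g)=\sum_jY_j(g)\,w(t_j)$ on additive maps is idempotent, and it fixes every map $g\mapsto dg\wedge\theta$. Put $s=n-r\ge2$.

In (i), after polarization, and in (ii) we have $dg\wedge w(h)\pm dh\wedge w(g)=0$. Put $g=t_j$, apply $\iota_j$ and sum over $j$. This gives
\[
\big((s\pm\Pi)w\big)(h)=\pm\,dh\wedge\sum_j\iota_jw(t_j).
\]
The operator $s\pm\Pi$ is invertible and $\Pi$ fixes the right side, so $w(h)=dh\wedge\theta$ for some $\theta$. This proves (i). In (ii) it shows that $dg\wedge w(h)$ is skew as well as symmetric. So it vanishes, and $w=0$.

For (iii) and (iv), let $\Pi_1,\Pi_2$ be the commuting idempotents given by $\Pi$ in each of the two variables. Both preserve the vector space $\mathcal N$ of maps
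\[
(g,h)\mapsto dg\wedge v_1(h)+dh\wedge v_2(g)
\]
with $v_1,v_2$ additive. It suffices to show that $b\in\mathcal N$, since we can then symmetrize or skew-symmetrize.

In (iii), polarization gives $dk\wedge b(g,h)+dg\wedge b(h,k)+dh\wedge b(k,g)=0$. Putting $k=t_j$, applying $\iota_j$ and summing, we find
\[
(s+\Pi_1+\Pi_2)\,b\in\mathcal N.
\]
In (iv), polarization in $h$ gives
\[
dl\wedge dk\wedge b(g,h)+dh\wedge dk\wedge b(g,l)+dg\wedge dl\wedge b(h,k)+dg\wedge dh\wedge b(l,k)=0 .
\]
Put $l=t_a$ and $k=t_j$, apply $\iota_j\iota_a$ and sum over $a$ and $j$. Modulo $\mathcal N$ the four terms become, in order, $s(s-1)b$, $(s-1)\Pi_2b$, $(s-1)\Pi_1b$ and $2\Pi_1\Pi_2b$. Hence
\[
\big(s(s-1)+(s-1)(\Pi_1+\Pi_2)+2\Pi_1\Pi_2\big)\,b\in\mathcal N .
\]
In both cases the operator applied to $b$ is a positive scalar on each of the four joint eigenspaces of $\Pi_1$ and $\Pi_2$. Its inverse is therefore a polynomial in $\Pi_1$ and $\Pi_2$, and $b\in\mathcal N$.
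\end{proof}

The next lemma is presumably well known.

\begin{lemma}\label{linear}
Every additive map $\chi:C^\infty(M)\to\Omega^m(M)$ with $\chi(gh)=g\chi(h)+h\chi(g)$ has the form $\chi(g)=dg\circ X$ for some $X\in\Omega^m(M;TM)$.
\end{lemma}
\begin{proof}
It suffices to show that $\chi$ kills constants, for then it is a real linear derivation. It kills $\QQ$. It is also local: if $g$ vanishes near $p$, then $g=\rho g$ for some $\rho$ with $\rho(p)=0$, so $\chi(g)_p=0$.

Suppose that $\chi(c)_p\ne0$ for some $c\in\RR$. Choose distinct points $p_j\ne p$ converging to $p$, and functions $\rho_j$ with disjoint supports such that $\rho_j=1$ near $p_j$. Choose rational numbers $a_j$ so close to $jc$ that $g=\sum_j(jc-a_j)\rho_j$ converges in $C^\infty(M)$. Then $\chi(g)_{p_j}=j\,\chi(c)_{p_j}$ is unbounded. This is impossible, because $\chi(g)$ is a smooth form.
\end{proof}

\subsection{Derivations}
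\begin{proposition}\label{derivation}
Let $m$ be even with $2\le m\le n-4$. Let $\Delta:\Omega^1(M)\to\Omega^{m+2}_{cl}(M)$ be an additive map that kills exact forms and satisfies
\[
\Delta\alpha\wedge d\beta+d\alpha\wedge\Delta\beta=0\qquad\text{whenever }\alpha\wedge d\beta=0.
\]
Then $\Delta\alpha=\partial(d\alpha)$ for a standard derivation $\partial$ of degree $m$.
\end{proposition}
\begin{proof}
Taking $\alpha=g\,dh$ and $\beta=h\,dk$ shows that Lemma \ref{koszul}(iv) applies to $b(g,h)=\Delta(g\,dh)$. So
\begin{equation}\label{vform}
\Delta(g\,dh)=dg\wedge v(h)-dh\wedge v(g)
\end{equation}
for an additive map $v$ with values in $\Omega^{m+1}(M)$. The left side is closed, so $dg\wedge dv(h)=dh\wedge dv(g)$. By Lemma \ref{koszul}(ii), the values of $v$ are closed.

Since $g\,d(g^2)$ is exact, \eqref{vform} gives $dg\wedge\big(v(g^2)-2gv(g)\big)=0$. By Lemma \ref{koszul}(iii) there is an additive map $\chi$ with values in $\Omega^m(M)$ such that
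\begin{equation}\label{vleibniz}
v(gh)=g\,v(h)+h\,v(g)+dg\wedge\chi(h)+dh\wedge\chi(g).
\end{equation}
Put $e(g,h)=\chi(gh)-g\chi(h)-h\chi(g)$. By \eqref{vleibniz}, the form $v((gh)k)$ is the sum of $dk\wedge e(g,h)$ and an expression symmetric in $g,h,k$. Hence $dk\wedge e(g,h)=dh\wedge e(g,k)$, and $e=0$ by Lemma \ref{koszul}(ii). Lemma \ref{linear} now gives $\chi(g)=\Lie_Xg$ for some $X\in\Omega^m(M;TM)$.

Applying $d$ to \eqref{vleibniz} with $h=g$ gives $dg\wedge\big(v(g)-d\chi(g)\big)=0$. By Lemma \ref{koszul}(i),
\[
v(g)=\Lie_X(dg)+dg\wedge\gamma
\]
for some $\gamma\in\Omega^m(M)$. As $v(g)$ is closed, $dg\wedge d\gamma=0$ for all $g$, so $\gamma$ is closed. Substituting into \eqref{vform}, we obtain
\[
\Delta(g\,dh)=\Lie_X(dg\wedge dh)+2\gamma\wedge dg\wedge dh .
\]
The forms $g\,dh$ generate $\Omega^1(M)$ as a group, so this proves the proposition.
\end{proof}

\subsection{The proof of Theorem \ref{higher}}
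\begin{proof}
Consider the ring homomorphism
\[
\phi_2=(\psi^\lambda)^{-1}\circ ch\circ\Phi\circ(f^*)^{-1}:\hat K(M)\to\Omega^{ev}_{cl}(M).
\]
We construct ring homomorphisms $\phi_m$, for $m=2,4,\dots$, such that for every $1$-form $\alpha$ the difference $\phi_m(i(\alpha))-d\alpha$ has components only in degrees at least $m+2$. For $m=2$ this condition holds by Theorem \ref{main}.

Suppose that $\phi_m$ is given and $m\le n-4$. Let $\Delta\alpha$ be the component of degree $m+2$ of $\phi_m(i(\alpha))$. The component of degree $m+4$ of $\phi_m(i(\alpha\wedge d\beta))$ is $\Delta\alpha\wedge d\beta+d\alpha\wedge\Delta\beta$. So Proposition \ref{derivation} gives a standard derivation $\partial_m$ with $\Delta\alpha=\partial_m(d\alpha)$. The homomorphism $\phi_{m+2}=e^{-\partial_m}\circ\phi_m$ satisfies the next condition.

The process ends with a homomorphism $\phi$ such that $\phi(i(\alpha))\equiv d\alpha$ modulo forms of degree at least $n-1$. Such forms annihilate all forms of degree at least two. By Lemma \ref{ring}(iii), we get $\phi(i(\gamma))=d\gamma$ for every odd form $\gamma$ of degree at least three. If $x$ has virtual rank zero, then $\phi(x)$ is nilpotent and has no constant term, so \eqref{product} gives
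\[
\phi(x)\wedge d\alpha=\phi\big(x\cdot i(\alpha)\big)=ch(x)\wedge d\alpha\qquad\text{for all }\alpha\in\Omega^1(M).
\]
Hence $\phi(x)$ and $ch(x)$ agree in degrees up to $n-2$. They also agree for $x=1$. Since $\phi_2=e^{\partial_2}e^{\partial_4}\cdots\phi$, the theorem follows.
\end{proof}

\begin{example}
Every operator $e^{\Lie_X}$ arises from a ring automorphism of $\hat K(M)$. For a closed even form $\omega$ put $\omega_t=\int_0^t\iota_Xe^{s\Lie_X}\omega\,ds$, so that $e^{t\Lie_X}\omega=\omega+d\omega_t$. For two such forms, the $t$-derivative of
\[
(\omega\wedge\eta)_t-\omega_t\wedge\eta-\omega\wedge\eta_t-\omega_t\wedge d\eta_t
\]
is the exact form $d(\omega_t\wedge\dot\eta_t)$. By \eqref{product}, the map $\Phi(x)=x+i\big(\int_0^1\iota_Xe^{s\Lie_X}ch(x)\,ds\big)$ is therefore a ring homomorphism. It is bijective because $\Phi-\mathrm{id}$ is nilpotent, and it satisfies $ch\circ\Phi=e^{\Lie_X}\circ ch$.
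\end{example}

\begin{example}\label{wild}
Theorem \ref{higher} does not extend to all degrees. Let $n$ be even and let $\theta:\Omega^2(M)\to\Omega^{n-1}(M)$ be any additive map. For $\gamma\in\Omega^{n-1}(M)$ we have $x\cdot i(\gamma)=\rk(x)\,i(\gamma)$ and $c_1(i(\gamma))=0$. Since $c_1(xy)=\rk(x)c_1(y)+\rk(y)c_1(x)$, the map
\[
\Phi(x)=x+i\big(\theta(c_1(x))\big)
\]
is a ring automorphism, with inverse given by $-\theta$. For suitable $\theta$ the top component of $ch\circ\Phi$ is discontinuous.
\end{example}

\section{Rigidity under Adams operations}\label{sec6}
Hu \cite[Section 3]{Hu22} topologizes $\hat K(M)$ so that $D(M)=\Omega^{od}/\Omega_U$, with the quotient of the Fr\'echet topology, is an open subgroup. He shows that $D(M)$ is then the identity component, that $K^{-1}_{\RR/\ZZ}(M)$ is the closure of the torsion, and that the character diagram is a functor of this topological group. We now show that the topology can itself be recovered from algebra.

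The Adams operations lift to natural ring endomorphisms $\hat\psi^k$ of even differential K-theory with $\hat\psi^k(i(\gamma))=i(\psi^k\gamma)$; see \cite[Section 3]{Bu10}, and \cite{LM26} for the $\lambda$-ring structure.

\begin{theorem}\label{adams}
Let $\Phi$, $f$ and $\lambda$ be as in Theorem \ref{main}. Suppose that $\Phi$ commutes with $\hat\psi^2$ and that $H^1(M;\RR)=0$. Then
\[
\Phi(i(\gamma))=i(\psi^\lambda f^*\gamma)\qquad\text{for all }\gamma\in\Omega^{od}(N).
\]
In particular $\Phi$ is a homeomorphism and induces an isomorphism of character diagrams.
\end{theorem}
\begin{proof}
Consider the additive map
\[
\theta:\Omega^1(N)\to D(M),\qquad\theta(\alpha)=\Phi(i(\alpha))-i(\lambda f^*\alpha).
\]
It satisfies $\hat\psi^2\theta=2\theta$ and $c_1\theta=0$. The first identity says that $ch\,\theta(\alpha)$ is a $2$-form, and the second then says that it is zero. So $\theta$ takes values in the compact torus $\Omega^{od}_{cl}/\Omega_U$, which is a quotient of $H^{od}(M;\RR)$ by a lattice.

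Since $H^1(M;\RR)=0$, the map $\psi^2-2$ is invertible on $H^{od}(M;\RR)$, and so has finite kernel on this torus. The image of $\theta$ is a divisible subgroup of that kernel. Hence $\theta=0$, and the formula follows in all degrees from Lemma \ref{ring}(iii).

Thus $\Phi$ restricts to a homeomorphism between the open subgroups $D(N)$ and $D(M)$, so it is a homeomorphism. The last assertion follows from Hu's theorem.
\end{proof}

\begin{corollary}
Let $\Sigma$ be a homotopy sphere of odd dimension $n\ge5$. The group of ring automorphisms of $\hat K(\Sigma)$ that commute with $\hat\psi^2$ is $\Diff(\Sigma)\times\ZZ/2$, where the second factor acts by complex conjugation.
\end{corollary}
\begin{proof}
We have $\hat K(\Sigma)=\ZZ\oplus D(\Sigma)$, so by Theorem \ref{adams} such an automorphism is determined by $(f,\lambda)$. The map $\psi^\lambda f^*$ must carry $\ker i=\Omega_U$ onto itself. So it induces an automorphism of a lattice in $H^n(\Sigma;\RR)$, where it acts by $\pm\lambda^{(n+1)/2}$. Hence $\lambda=\pm1$. Complex conjugation realizes $\lambda=-1$ and commutes with diffeomorphisms and with $\hat\psi^2$.
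\end{proof}

\begin{remark}
The hypothesis on $H^1$ cannot be dropped from Theorem \ref{adams}. On the product of a circle with a $3$-ball, the formula of Example \ref{wild} also defines a ring automorphism when $\theta$ takes values in the real multiples of the angular $1$-form. These automorphisms commute with $\hat\psi^2$ and can be discontinuous.
\end{remark}

\end{document}
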